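\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}[1]{\llbracket #1\rrbracket}
\newcommand{\G}{\mathbb{G}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title{Interaction graphs of isomorphic automata networks:\\ sharp bounds on the minimum in-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An automata network is a map $f:Q^n\to Q^n$, where $Q$ is an alphabet of size $q$. Its interaction graph records the inputs on which each local function $f_i$ depends. Let $\delta^-(n,q)$ be the least $d$ such that every such network is isomorphic to one in which some local function has at most $d$ inputs. Bridoux, Perrot, Picard Marchetto and Richard proved that $\delta^-(n,2)\leq 5$ and $\delta^-(n,q)\leq(2+o(1))q$. They asked for the value of $\delta^-(n,2)$, and whether $\delta^-(n,q)$ grows with $q$. We prove that $\delta^-(n,q)\leq 3$ for all $n$ and $q$. This is optimal, since $\delta^-(n,2)=3$ for all $n\geq 4$. We then prove that $\delta^-(n,q)=2$ for all $n\geq 2$ whenever $q\geq 16$ or $q\geq 7$ is a prime power. Finally, we raise from $\lfloor n^2/4\rfloor$ to $\lfloor n^2/3\rfloor$ the number of arcs that an isomorphism class can force in the interaction graph.
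\end{abstract}

\section{Introduction}

Let $F(n,q)$ be the set of functions
\[
f:\Q{q}^n\to\Q{q}^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)),
\]
where $\Q{q}=\{0,\dots,q-1\}$. Its members are the \emph{automata networks} with $n$ components on $q$ letters. Two digraphs are attached to such a network. The first one, $\Gamma(f)$, describes the dynamics: its vertex set is $\Q{q}^n$ and its arcs are the pairs $(x,f(x))$. The second one is the \emph{interaction graph} $G(f)$: its vertex set is $[n]=\{1,\dots,n\}$, and $(j,i)$ is an arc when a change of $x_j$ alone can change $f_i(x)$.

\medskip
Two networks $f,h\in F(n,q)$ are \emph{isomorphic} if $\Gamma(f)$ and $\Gamma(h)$ are. We write $\G(f)$ for the set of digraphs $G(h)$ with $h$ isomorphic to $f$. This set tells which interactions a given unlabeled dynamics really needs. It was introduced by Picard Marchetto and Richard \cite{PR21} for $q=2$, and by Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR23} for all $q$; see also the sequel \cite{BPR24}. In \cite{BPPR23} it is shown that, for $n\geq5$ or $q\geq 3$, the complete digraph $K_n$ (with $n^2$ arcs) belongs to $\G(f)$ unless $f$ is constant or the identity.

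\medskip
We are concerned with the opposite question: {\em how few inputs can a local function be given by relabeling the dynamics?} Following \cite{BPPR23}, let $\delta^-(n,q)$ be the least $d$ such that, for every $f\in F(n,q)$, some member of $\G(f)$ has a vertex of in-degree at most $d$. The best published bounds we know of are those of \cite{BPPR23}: for $(n,q)\neq(2,2)$,
\begin{equation}\label{eq:old}
2\leq\delta^-(n,2)\leq 5\qquad\text{and}\qquad 2\leq\delta^-(n,q)\leq(2+o(1))q.
\end{equation}
That paper asks whether $\delta^-(n,2)$ is constant and what its value is. It also asks whether, for each $n$, a large enough alphabet allows a network with $\G(f)=\{K_n\}$, which amounts to $\delta^-(n,q)=n$.

\medskip
Our first result removes the dependence on $q$, with the best possible constant.

\begin{theorem}\label{thm:three}
For all $n,q\geq2$ we have $\delta^-(n,q)\leq3$. Furthermore, $\delta^-(3,2)=2$ and $\delta^-(n,2)=3$ for all $n\geq4$.
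\end{theorem}

So for $n\geq4$ no network satisfies $\G(f)=\{K_n\}$, whatever the alphabet. For $q=2$ this was proved in \cite{PR21} when $n\geq5$, and left open there when $n=4$. Combining this with the result on $K_n$ quoted above, we find that for $n\geq4$ and $(n,q)\neq(4,2)$ the only networks with $|\G(f)|=1$ are the identity and the constant ones.

\medskip
Our second result shows that large alphabets actually lower $\delta^-(n,q)$, down to the lower bound in \eqref{eq:old}.

\begin{theorem}\label{thm:two}
If $q\geq16$, or if $q\geq7$ is a prime power, then $\delta^-(n,q)=2$ for all $n\geq2$.
\end{theorem}

The second question of \cite{BPPR23} thus has a negative answer for every $n\geq3$. The two theorems give the exact value of $\delta^-(n,q)$ for all $n\geq 3$ and all but eight alphabet sizes. For $q\in\{3,4,5,6,10,12,14,15\}$ we only know that the value is $2$ or $3$.

\medskip
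The Boolean network that forces in-degree three consists of fixed points and of a few paths ending in a common fixed point. Networks of this shape also force many arcs. Lower bounds of $n^2/9$ (for $q=2$) and $\lfloor n^2/4\rfloor$ were obtained in \cite{PR21} and \cite{BPPR23} respectively, and we improve them as follows.

\begin{theorem}\label{thm:dense}
For all $n,q\geq2$, some $f\in F(n,q)$ is such that each member of $\G(f)$ has at least $\lfloor n^2/3\rfloor$ arcs, loops not counted.
\end{theorem}

Section~\ref{sec:degree} contains the proofs of Theorems~\ref{thm:three} and~\ref{thm:two}, and Section~\ref{sec:dense} that of Theorem~\ref{thm:dense}. Section~\ref{sec:concluding} lists what remains open.

\paragraph{Notations and terminologies}
The \emph{strict in-degree} of a vertex is its in-degree with loops ignored. Most of our arguments apply to any function $f:V\to V$ on a finite set, and $\Gamma$ then denotes the digraph on $V$ with arcs $(x,f(x))$. For $A,B\subseteq V$ we write
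\[
m(A,B)=|A\cap f^{-1}(B)|
\]
for the number of arcs from $A$ to $B$, and $A$ is \emph{independent} if $m(A,A)=0$. An arc \emph{enters} $A$ if its head is in $A$ and its tail is not. An arc \emph{joins} $A$ and $B$ if it goes from one of these sets to the other, in either direction. Loops count as cycles. If the induced subgraph $\Gamma[A]$ has no cycle, then its connected components are called the \emph{trees} of $A$. In each tree all the arcs are directed toward a \emph{root}, which is the only vertex of the tree whose image is outside $A$.

\section{Minimum in-degree}\label{sec:degree}

We prove here Theorems~\ref{thm:three} and~\ref{thm:two}. As in \cite{BPPR23}, the problem is first turned into a question about partitions of $\Gamma$.

\begin{definition}[$u$-divisible partition]
Let $f:V\to V$ and $u\geq1$. A partition of $V$ is \emph{$u$-divisible} if $u$ divides $m(A,B)$ for all parts $A$ and $B$, distinct or not.
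\end{definition}

For $u=q^k$ and $q$ parts, these are the $k$-nice partitions of \cite{BPPR23}, where the next lemma comes from. We recall its short proof.

\begin{lemma}[\cite{BPPR23}]\label{lem:nice}
Let $f\in F(n,q)$ and $0\leq k<n$.
\begin{itemize}
\item[(a)] If $i$ has strict in-degree at most $n-k-1$ in $G(f)$, then the partition of $\Q{q}^n$ according to the value of $x_i$ is $q^k$-divisible.
\item[(b)] If there is a $q^k$-divisible partition into $q$ parts of equal size, then some member of $\G(f)$ has a vertex of in-degree at most $n-k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), there are $k$ inputs on which the pair $(x_i,f_i(x))$ does not depend, so each value of this pair is taken a multiple of $q^k$ times. For (b), cut each set $A\cap f^{-1}(B)$, with $A,B$ parts, into blocks of size $q^k$. Relabel the vertices of $\Gamma(f)$ so that the first coordinate gives the part, the next $n-k-1$ give the block within the part, and the last $k$ give the position within the block. The first local function then depends only on the first $n-k$ inputs.
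\end{proof}

Hence we look for a $u$-divisible partition into parts of size $su$, where
\begin{equation}\label{eq:param}
(s,u)=(q^2,q^{n-3})\ \text{ for in-degree $3$},\qquad (s,u)=(q,q^{n-2})\ \text{ for in-degree $2$}.
\end{equation}

From now on, a \emph{part} is always a part of a $u$-divisible partition, and empty parts are ignored. If $A$ is a part, then $u$ divides $|A|$ and $|f^{-1}(A)|$. Merging parts preserves divisibility. To \emph{subdivide} a part is to partition it in such a way that the whole partition remains $u$-divisible. A subset $X$ of a part $A$ is \emph{detachable} if $A$ can be subdivided into $X$ and $A\setminus X$.

\begin{lemma}\label{lem:detach}
A subset $X$ of a part $A$ is detachable if and only if $u$ divides $|X|$, $m(X,X)$, $m(A,X)$, and also $m(X,B)$ and $m(B,X)$ for every part $B\neq A$. If no arc joins $X$ and $V\setminus A$, this just means that $u$ divides $|X|$, $m(X,X)$ and $|f^{-1}(X)|$.
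\end{lemma}

\begin{proof}
The listed numbers are sums of arc counts of the refined partition, so the condition is necessary. If it holds, then $u$ also divides $m(X,A)=|X|-\sum_{B\neq A}m(X,B)$, and the arc counts involving $A\setminus X$ follow by subtraction.
\end{proof}

\subsection{Upper bounds for prime powers}

The conditions of Lemma~\ref{lem:detach} are linear in the indicator vector of $X$, except for one which is quadratic. When $u$ is a prime power they can all be met with a Chevalley-type theorem. The version below is standard: see Schanuel \cite{S74}, Wilson \cite{W06}, Brink \cite{B11}, and Clark, Forrow and Schmitt \cite{CFS17}. The use of such theorems for divisibility problems in graphs goes back to Alon, Friedland and Kalai \cite{AFK84}. If $P$ is a polynomial with variables indexed by a set $W$, we write $P(X)$ for its value at the indicator vector of $X\subseteq W$.

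\begin{lemma}\label{lem:chevalley}
Let $u_1,\dots,u_r$ be powers of a prime $p$. Let $P_1,\dots,P_r$ be polynomials with variables indexed by a finite set $W$, with non-negative integer coefficients, no constant term, and degrees at most $d_1,\dots,d_r$. Then there is $X\subseteq W$ such that $u_i$ divides $P_i(X)$ for all $i$ and
\[
|W\setminus X|\leq\Delta=\sum_{i=1}^r(u_i-1)d_i.
\]
\end{lemma}

\begin{proof}
For an integer $z\geq0$, the integer $\binom{z-1}{u_i-1}$ is non-zero modulo $p$ exactly when $u_i$ divides $z$. Indeed, it equals $\pm1$ for $z=0$, and for $z\geq1$ this is Lucas' theorem. The rational polynomial $\Phi=\prod_i\binom{P_i-1}{u_i-1}$ has degree at most $\Delta$, and $\Phi(X)\not\equiv0\pmod p$ exactly when $X$ satisfies all the divisibility conditions. The empty set satisfies them, so there is a maximal set $X$ that does. If $|W\setminus X|>\Delta$, then each monomial of $\Phi$ misses a variable of $W\setminus X$, and thus
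\[
\sum_{Z\subseteq W\setminus X}(-1)^{|Z|}\Phi(X\cup Z)=0.
\]
By maximality, exactly one term of this sum is non-zero modulo $p$, a contradiction.
\end{proof}

If $W$ is a subset of a part $A$, the number of \emph{links} of $W$ is the number of non-zero terms among the $m(W,B)$ and $m(B,W)$, where $B$ ranges over the parts other than $A$.

\begin{lemma}\label{lem:extract}
Let $s$ and $u$ be powers of the same prime and let $j\geq1$. Let $W$ be a subset of a part $A$, and suppose that $W$ has at most $c$ links, where $c+3\leq s$. If $|W|\geq(js+c+3)u-3$, then $W$ contains a detachable set of size $jsu$.
\end{lemma}

\begin{proof}
Shrinking $W$, we may assume that $|W|=(js+c+3)u-3$, which is less than $(j+1)su$. We ask that $su$ divides $|X|$, and that $u$ divides $m(X,X)$, $m(A,X)$ and the at most $c$ numbers $m(X,B),m(B,X)$ that can be non-zero for $X\subseteq W$. Here $m(X,X)$ has degree at most two and the other polynomials are linear. So Lemma~\ref{lem:chevalley} gives a solution $X\subseteq W$ with
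\[
|X|\geq|W|-(su-1)-(c+3)(u-1)=(j-1)su+c+1.
\]
Since $su$ divides $|X|$, we get $|X|=jsu$, and $X$ is detachable by Lemma~\ref{lem:detach}.
\end{proof}

\begin{lemma}\label{lem:subdivide}
Let $s$ and $u$ be powers of the same prime. Let $A$ be a part of size $tsu$ with at most $c$ links. If $c+2t-1\leq s$, then $A$ can be subdivided into $t$ parts of size $su$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. If $t\geq2$, then $c+3\leq s$ and $|A|\geq2su\geq(s+c+3)u$, so Lemma~\ref{lem:extract} lets us detach a set of size $su$. The rest of $A$ has size $(t-1)su$ and at most $c+2$ links, so the induction hypothesis applies to it.
\end{proof}

This already gives in-degree three. For in-degree two there would be too many links, so we first cut $\Gamma$ into two halves that no arc joins. We use the usual centroid argument.

\begin{lemma}\label{lem:separator}
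For $0\leq k\leq|V|$, there is a set $W\subseteq V$ of size $k$ with at most $1+\log_2|V|$ neighbors outside $W$.
\end{lemma}

\begin{proof}
Consider first a forest with at least $k$ vertices whose trees have at most $r$ vertices, where $r\geq 1$. We show by induction on its order that some set of $k$ vertices has at most $\log_2r$ outside neighbors. Select whole trees as long as possible without exceeding $k$ vertices. If $k'\geq1$ vertices are still missing, then some unselected tree has more than $k'$ vertices. Deleting a centroid of this tree leaves a forest with at least $k'$ vertices, whose trees have at most $r/2$ vertices, and we select the missing vertices there by induction. This gives at most $1+\log_2(r/2)$ outside neighbors.

In $\Gamma$, select whole connected components in the same way. If vertices are still missing, delete a vertex on the cycle of an unselected component, and apply the above to the resulting forest.
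\end{proof}

\begin{lemma}\label{lem:primepower}
Let $q$ be a prime power and $n\geq3$. Then $\delta^-(n,q)\leq3$, and $\delta^-(n,q)\leq2$ if $q\geq7$.
\end{lemma}

\begin{proof}
Let $f\in F(n,q)$ and $V=\Q{q}^n$. We start from the partition $\{V\}$. Since $2q-1\leq q^2$, Lemma~\ref{lem:subdivide} applies with $(s,u)=(q^2,q^{n-3})$, $t=q$ and $c=0$. The first bound then follows from Lemma~\ref{lem:nice}(b).

\medskip
Suppose now that $q\geq7$ and let $(s,u)=(q,q^{n-2})$. Put $t_1=\lfloor q/2\rfloor$ and $t_2=q-1-t_1$. Let $W_1$ be a set of size $(t_1q+3)u-3$ given by Lemma~\ref{lem:separator}, and let $S$ be the set of its outside neighbors. Since $|V|=q^2u\leq u^3$, we have $|S|\leq1+3\log_2u\leq u+6$. So $W_2=V\setminus(W_1\cup S)$ satisfies
\[
|W_2|\geq(t_2q+q-4)u-3\geq(t_2q+3)u-3.
\]
No arc joins $W_1$ and $W_2$. We can thus apply Lemma~\ref{lem:extract} twice with $c=0$, to detach $X_1\subseteq W_1$ of size $t_1qu$ and then $X_2\subseteq W_2$ of size $t_2qu$. The remaining part $Z$ has size $qu$. Each $X_i$ has at most two links, and subdividing one of them does not affect the links of the other. By Lemma~\ref{lem:subdivide}, $X_i$ can be subdivided into parts of size $qu$ if $2t_i+1\leq q$. This deals with $X_2$, and with $X_1$ when $q$ is odd.

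\medskip
Suppose that $q$ is even, so that $q\geq8$ and $t_1=q/2$. Let $W=X_1\setminus f(Z)$, which has at most one link. The vertices of $Z$ with image in $X_1$ lie in $(W_1\setminus X_1)\cup S$, so there are at most $4u+3$ of them. Hence
\[
|W|\geq(t_1q-4)u-3\geq((t_1-1)q+4)u-3.
\]
By Lemma~\ref{lem:extract} with $c=1$, we can detach $X\subseteq W$ of size $(t_1-1)qu$, and then $|X_1\setminus X|=qu$. The part $X$ has at most three links and $3+2(t_1-1)-1=q$, so Lemma~\ref{lem:subdivide} subdivides it into parts of size $qu$.

In all cases we obtain $q$ parts of size $qu$, and Lemma~\ref{lem:nice}(b) gives the second bound.
\end{proof}

\subsection{Upper bounds for arbitrary alphabets}

For moduli that are not prime powers, Lemma~\ref{lem:chevalley} fails even for linear polynomials \cite{GGWZ26}. We replace it by a combinatorial argument, which gives the following statement. Note that the number of parts is not restricted.

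\begin{theorem}\label{thm:partition}
Let $f:V\to V$ and $u\geq1$, and let $s=18$ or $s\geq20$. If $su$ divides $|V|$, then $V$ has a $u$-divisible partition into parts of size $su$.
\end{theorem}

We need two classical zero-sum theorems.

\begin{theorem}[Erd\H{o}s--Ginzburg--Ziv \cite{EGZ61}]\label{thm:EGZ}
Every sequence of $2u-1$ elements of $\mathbb{Z}_u$ has $u$ terms with sum zero.
\end{theorem}

\begin{theorem}[Reiher \cite{R07}]\label{thm:Reiher}
Every sequence of $4u-3$ elements of $\mathbb{Z}_u^2$ has $u$ terms with sum zero.
\end{theorem}

The idea of repeatedly moving an independent zero-sum set of $u$ vertices is taken from \cite{BPPR23}. There, each move has to satisfy $2q$ congruences, which is why the bound grows with $q$. Here two congruences will suffice, because the part being cut communicates with the other parts only through a small set of vertices, which we never move. The next definition makes this precise. It is a variant of the familiar closure under least common ancestors in a tree.

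\begin{definition}[tame set, frame]
A set $Y\subseteq V$ is \emph{tame} if $\Gamma[Y]$ has no cycle and each tree of $Y$ is entered by at most one arc. A \emph{frame} of $A\subseteq V$ is a set $B\subseteq A$ such that $A\setminus B$ is tame and no arc joins $A\setminus B$ and $V\setminus A$.
\end{definition}

A union of frames of disjoint sets is a frame of the union of these sets. The \emph{weight} of a set $A$ is $\wt{A}=|A|/u$. Parts have integer weights, and a part of weight $1$ is a \emph{unit}.

We give two ways of reducing a part to weight $s$. The first one applies when the excess is small.

\begin{lemma}\label{lem:shed}
Let $A$ be a part of weight $s+e$, where $e\geq0$, with a frame $B$ such that $\wt{B}+e+2\leq s$. Then $A$ can be subdivided into a part of weight $s$ and $e$ units.
\end{lemma}

\begin{proof}
The forest $\Gamma[A\setminus B]$ has at least $(2e+2)u$ vertices, so it has an independent set of size $(e+1)u$. Applying Theorem~\ref{thm:EGZ} $e$ times, we find in this set disjoint subsets $U_1,\dots,U_e$ of size $u$ such that $u$ divides each $|f^{-1}(U_i)|$. All their neighbors are in $A\setminus(U_1\cup\dots\cup U_e)$, so by Lemma~\ref{lem:detach} they can be detached in turn.
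\end{proof}

The second one is the main step, and allows any excess.

\begin{lemma}\label{lem:trim}
Let $A$ be a part of weight at least $s$, with a frame $B$ such that $\wt{B}+9\leq s$. Then there is a tame detachable set $Y\subseteq A\setminus B$ with $\wt{A\setminus Y}=s$.
\end{lemma}

\begin{proof}
Choose a tame detachable set $Y\subseteq A\setminus B$ with $\wt{A\setminus Y}\geq s$, maximal for these properties (the empty set has them). Let $X=A\setminus Y$ and $R=X\setminus B$. Suppose, for a contradiction, that $\wt{X}\geq s+1$. Then $|R|\geq10u$.

For $z\in X$, let $g(z)$ be the first term of $f(z),f^2(z),\dots$ that is not in $Y$; it exists since $\Gamma[Y]$ has no cycle. For $x\in R$, let $d(x)$ be the number of $z\in X$ with $g(z)=x$. Put
\[
D=\{x\in R\mid d(x)\leq1\},\qquad D_0=\{x\in R\mid d(x)=0\}.
\]

\begin{itemize}
\item[(i)] {\em $|R|\leq|D|+|D_0|$.}

Let $K$ be a tree of $A\setminus B=Y\cup R$ that meets $R$. If $z\in X$ and $g(z)\in K\cap R$, then the path from $f(z)$ to $g(z)$ lies in $K$. So either $z\in K\cap R$, or $z$ is the tail of the only arc entering $K$. Moreover, if $z$ is a vertex of $K\cap R$ closest to the root of $K$, then $g(z)$ is the image of that root, which is outside $K$. Hence $\sum_{x\in K\cap R}d(x)\leq|K\cap R|$. Summing over $K$ gives $\sum_{x\in R}(d(x)-1)\leq0$, and so $|R\setminus D|\leq|D_0|$. This proves (i).

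\item[(ii)] {\em $Y\cup U$ is tame for every $U\subseteq D$.}

There is no cycle in $\Gamma[Y\cup U]$, since $Y\cup U\subseteq A\setminus B$. Suppose that two arcs enter the same tree of $Y\cup U$. Their tails are distinct and belong to $X\setminus U$. Follow the two paths from these tails to the root, and let $v$ be their first common vertex. Let $y$ and $y'$ be the last vertices of $X$ strictly before $v$ on each path; they are distinct. If $v\in U$, then $g(y)=g(y')=v$, which contradicts $d(v)\leq1$. If $v\in Y$, then the arcs with tails $y$ and $y'$ both enter the tree of $Y$ containing $v$, which contradicts the tameness of $Y$. This proves (ii).
\end{itemize}

For $x\in R$, let $\alpha(x)=|f^{-1}(x)|$ and $\beta(x)=m(\{x\},X)+m(X,\{x\})$.

\begin{itemize}
\item[(iii)] {\em There is an independent set $U\subseteq D$ of size $u$ such that $u$ divides $\sum_{x\in U}\alpha(x)$ and $\sum_{x\in U}\beta(x)$.}

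A vertex $x\in R$ has at most $d(x)$ pre-images in $X$. Therefore $\Gamma[D]$ is a disjoint union of paths, $D_0$ is independent, and $\beta$ takes only the values $0$ and $1$ on $D_0$. Let $J$ be the set of $x\in D_0$ with $\beta(x)=1$. The vertices of $D_0\setminus J$ are isolated in $\Gamma[D]$. Taking every other vertex of each path, we thus get an independent set $I\subseteq D$ with $2|I|\geq|D|+|D_0\setminus J|$. By (i),
\[
10u\leq|R|\leq2|I|+|J|.
\]
So $|J|\geq2u$ or $|I|\geq4u$. In the first case we apply Theorem~\ref{thm:EGZ} to the values of $\alpha$ on $J$; the sum of $\beta$ is then $u$. In the second case we apply Theorem~\ref{thm:Reiher} to the values of $(\alpha,\beta)$ on $I$. This proves (iii).
\end{itemize}

Let $U$ be as in (iii) and $Y'=Y\cup U$. A vertex $x\in U$ has no loop and is incident with $\alpha(x)+1$ arcs, whose other ends are all in $A=X\cup Y$. Since $U$ is independent,
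\[
m(Y',Y')=m(Y,Y)+\sum_{x\in U}(\alpha(x)+1-\beta(x)),\qquad
|f^{-1}(Y')|=|f^{-1}(Y)|+\sum_{x\in U}\alpha(x).
\]
Both numbers are multiples of $u$, and so is $|Y'|$. Thus $Y'$ is detachable by Lemma~\ref{lem:detach}. It is tame by (ii), and $\wt{A\setminus Y'}\geq s$. This contradicts the maximality of $Y$.
\end{proof}

In order to iterate, we cut the set $Y$ into parts that again have small frames. A part $A$ is \emph{regular} if it has a frame of weight at most $\min(2,\wt{A}/2)$. It is \emph{small} if it has weight $2$ or $3$ and a frame of weight at most $2$.

\begin{lemma}\label{lem:bundles}
Let $X$ and $Y$ be distinct parts, such that $Y$ is tame and no arc joins $Y$ and $V\setminus(X\cup Y)$. Then $Y$ can be subdivided into units, regular parts, small parts, and one further part $Y_0$, possibly empty, with a frame of weight at most $3$. Moreover, the union $T$ of any three of these small parts has the following property.
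\begin{itemize}
\item[$(*)$] There is an independent set $U\subseteq T$ of size $u$ such that $|f^{-1}(U)|\in\{0,u\}$, and each of the sets $f(U)$ and $f^{-1}(U)$ is included in $T$ or included in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The trees of $Y$ are of two sorts, according to whether they are entered by an arc or not. There are $m(Y,X)$ trees, and $m(X,Y)$ of them are entered. So the number of trees of each sort is a multiple of $u$. If $F$ is a union of $r$ trees, $r'$ of which are entered, then
\[
m(F,X)=r,\qquad m(X,F)=r',\qquad m(F,F)=m(Y,F)=|F|-r.
\]
Hence $F$ is detachable when $u$ divides $r$, $r'$ and $|F|$. As long as at least $2u$ trees of the same sort remain, Theorem~\ref{thm:EGZ} gives $u$ of them whose total size is a multiple of $u$. We detach their union and call it a \emph{bundle}. The part $Y_0$ left at the end has at most $u$ trees of each sort.

In any union of trees of $Y$, the roots and the heads of the entering arcs form a frame. Indeed, once these vertices are removed from a tree, no arc joins the rest of the tree to the outside, and the only arc that can enter this rest is the one leaving the removed head. So $Y_0$ has a frame of weight at most $3$. A bundle of non-entered trees has a frame of weight $1$, so it is a unit or is regular. A bundle of entered trees has a frame of weight at most $2$, so it is a unit or is regular unless its weight is $2$ or $3$. The bundles of entered trees of weight $2$ or $3$ are our small parts.

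The union $T$ of three of them consists of $3u$ entered trees. In each of these trees, choose a vertex $v$ with no pre-image in the tree. There are three possibilities:
\begin{itemize}
\item $v$ is the whole tree: then $f(v)\in X$, and $v$ has exactly one pre-image, which is in $X$;
\item $f(v)\in T$, and $v$ has exactly one pre-image, which is in $X$;
\item $f(v)\in T$, and $v$ has no pre-image.
\end{itemize}
One of them occurs at least $u$ times, and $u$ corresponding vertices form the required set $U$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:partition}]
Suppose first that $s\geq20$. We maintain a $u$-divisible partition in which each part is assigned one of the following roles:
\begin{itemize}
\item a \emph{finished} part, which has weight $s$ and is never modified again;
\item a unit;
\item a regular part;
\item a member of a \emph{triple}, that is, a group of three small parts whose union satisfies $(*)$ for some finished part $X$;
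\item the \emph{exceptional} part, which is unique, possibly empty, and has a frame of weight at most $7$.
\end{itemize}

Among any $u$ integers, some non-empty subfamily has a sum divisible by $u$. Since $u$ divides $|V|$, we can thus partition $V$ into sets whose sizes are multiples of $u$, each being a union of at most $u$ connected components of $\Gamma$. This partition is $u$-divisible. In each part, one vertex from each cycle gives a frame of weight at most $1$. So each part is a unit or is regular, and we start from this partition.

\medskip
\emph{Step 1: regular parts.} Let $A_0$ be the exceptional part, and let $A_1,A_2,\dots$ be the regular parts in non-increasing order of weight. Let $a_i$ be the weight of $A_i$ and $b_i$ that of its frame. Suppose that $\sum_ia_i\geq s$, and let $t\geq0$ be minimal with $a_0+\dots+a_t\geq s$. Merge $A_0,\dots,A_t$ into a part $A$, which has a frame of weight $b=b_0+\dots+b_t$.

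If $t\leq2$, then $b\leq11\leq s-9$. Lemma~\ref{lem:trim} subdivides $A$ into a part $X$ of weight $s$, which we declare finished, and a part $Y$, to which we apply Lemma~\ref{lem:bundles}. We group the new small parts into triples. At most two of them are left over, and we merge them with $Y_0$. The resulting part has a frame of weight at most $3+2+2=7$, and is the new exceptional part.

If $t\geq3$, we claim that
\begin{equation}\label{eq:room}
b+a_t+1\leq s.
\end{equation}
If $t=3$ and $a_t\leq5$, the left-hand side is at most $13+5+1=19$. Otherwise, consider $\sigma=\sum_{i=1}^{t-1}(a_i-b_i)$. If $a_t\geq6$ then $\sigma\geq2(a_t-2)\geq a_t+2$, and if $t\geq4$ then $\sigma\geq3a_t/2$. In both cases $\sigma\geq a_t+b_t$. Since $b_0\leq a_0$ and $a_0+\dots+a_{t-1}\leq s-1$, we get
\[
b\leq(s-1)-\sigma+b_t\leq s-1-a_t,
\]
which proves \eqref{eq:room}. Now $\wt{A}=s+e$ with $e\leq a_t-1$, so Lemma~\ref{lem:shed} subdivides $A$ into a finished part and units. The exceptional part becomes empty.

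In both cases we gain a finished part. We repeat this until the union $P$ of the regular and exceptional parts has weight less than $s$.

\medskip
\emph{Step 2: small parts.} List the members of the triples, those of each triple being consecutive. As long as the list has total weight at least $s$, remove its shortest initial segment of weight at least $s$, and merge this segment into one part. This part has weight $s+e$ with $e\leq2$. If $e=1$, the segment has at least $7$ members, so it contains a whole triple. If $e=2$, it has at least $8$ members, so it contains two whole triples. By Lemma~\ref{lem:detach}, the set $U$ that $(*)$ gives for a triple is detachable from any part containing this triple. So we can detach $e$ units and obtain a finished part. At the end, the union $P'$ of the parts still in the list has weight less than $s$.

\medskip
\emph{Step 3: units.} The vertices outside the finished parts are those of $P$, of $P'$ and of the units. Their total weight is a multiple of $s$. If it is at most $s$, we merge them all. Otherwise it is at least $2s$, so there are enough units to complete both $P$ and $P'$ to weight $s$, and we merge the remaining units in groups of $s$. This ends the proof for $s\geq20$.

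\medskip
For $s=18$ we do not form triples. After each use of Lemma~\ref{lem:bundles}, if the number of new small parts of weight $3$ is odd, we merge one of them with $Y_0$, and we merge nothing else. The exceptional part then has a frame of weight at most $5$. In Step~1 we get $b\leq9=s-9$ when $t\leq2$, and $b+a_t+1\leq17$ when $t=3$ and $a_t\leq5$; the other cases are unchanged. In Step~2, the number of small parts of weight $3$ is even. So the small parts can be merged into parts of weight $6$, except for at most two of weight $2$. Any three parts of weight $6$ make a finished part, and what is left is a set $P'$ of weight at most $16$. Step~3 is unchanged.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
The lower bound is in \eqref{eq:old}, and the upper bound is trivial for $n=2$. Let $n\geq3$. Prime powers $q\geq7$, which include $16$, $17$ and $19$, are covered by Lemma~\ref{lem:primepower}. For $q=18$ and $q\geq20$, apply Theorem~\ref{thm:partition} with $(s,u)=(q,q^{n-2})$, and then Lemma~\ref{lem:nice}(b).
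\end{proof}

\subsection{Boolean case}

We now show that in-degree two cannot be reached on two letters once $n\geq4$.

\begin{lemma}\label{lem:lower}
For all $n\geq4$ we have $\delta^-(n,2)\geq3$.
\end{lemma}

\begin{proof}
Let $u=2^{n-2}\geq4$. Take any set $T=\{z,v,v',y^1,\dots,y^{2u-2}\}$ of $2u+1$ elements of $\{0,1\}^n$. Let $f$ send $v$, $v'$ and $y^1$ to $z$, send $y^k$ to $y^{k-1}$ for $k\geq2$, and fix everything else. Every network isomorphic to $f$ is of this form, so it suffices to show that each vertex $i$ has in-degree at least $3$ in $G(f)$.

Let $A_p=\{x\mid x_i=p\}$, and put $a=m(A_0,A_1)$ and $b=m(A_1,A_0)$. We make three observations.
\begin{itemize}
\item[(i)] $a+b>0$, since $\Gamma[T]$ is connected and $|T|>2u=|A_0|=|A_1|$.
\item[(ii)] $|a-b|\leq3$. Indeed, $a-b=|f^{-1}(A_1)|-|A_1|$, and each vertex has exactly one pre-image, except that $z$ has four and $v,v',y^{2u-2}$ have none.
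\item[(iii)] If $a+b\geq2u$, then $a$ and $b$ are odd. Indeed, $\Gamma$ has exactly $2u$ arcs that are not loops, and they must then all join $A_0$ and $A_1$. Since $u+1$ vertices of $T$ are at odd distance from $z$, we get $\{a,b\}=\{u+1,u-1\}$.
\end{itemize}

Suppose that $i$ has in-degree at most $2$. By Lemma~\ref{lem:nice}(a) with $k=n-3\geq1$, the numbers $a$ and $b$ are even. By (i) and (iii), it follows that $0<a+b<2u$. If $G(f)$ has a loop on $i$, then the strict in-degree of $i$ is at most $1$, so $u$ divides $a$ and $b$. Then $a=b$ by (ii), so $2u$ divides $a+b$, a contradiction. If there is no loop on $i$, then $f_i$ does not depend on $x_i$, so $a=m(A_1,A_1)$. Then $a+b=|A_1|=2u$, again a contradiction.
\end{proof}

The next lemma says that $\G(f)\neq\{K_3\}$ for all $f\in F(3,2)$. This was checked by computer in \cite{PR21}, and we give a direct proof.

\begin{lemma}\label{lem:n3}
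We have $\delta^-(3,2)\leq2$.
\end{lemma}

\begin{proof}
Let $f\in F(3,2)$, and let $\ell$ be the number of vertices of $\Gamma$ without pre-image. At most $\ell$ vertices have several pre-images, so the set $W$ of vertices with exactly one pre-image has size at least $8-2\ell$. By Lemmas~\ref{lem:nice}(b) and~\ref{lem:detach}, we are done if some set $X$ of size $4$ has $|f^{-1}(X)|$ and $m(X,X)$ even.

If $\ell\geq4$, four vertices without pre-image form such a set. If $\ell\leq1$, then $|W|\geq6$, and Lemma~\ref{lem:chevalley} with $\Delta=3+2$ gives a non-empty set $X\subseteq W$ such that $4$ divides $|X|$ and $2$ divides $m(X,X)$. Applying it inside six elements of $W$ ensures that $|X|=4$, and then $|f^{-1}(X)|=4$.

If $\ell\in\{2,3\}$, let $X$ consist of two vertices without pre-image and two vertices of $W$, so that $|f^{-1}(X)|=2$. We may assume that $m(X,X)=1$. Relabel the vertices so that $X=\{x\mid x_1=1\}$ and $f^{-1}(X)=\{011,111\}$. The first local function becomes $x_2x_3$, which has two inputs.
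\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
For the upper bound we may assume $n\geq3$. If $q\leq4$, then $q$ is a prime power and Lemma~\ref{lem:primepower} applies. If $q\geq5$, then $q^2\geq20$, so we can apply Theorem~\ref{thm:partition} with $(s,u)=(q^2,q^{n-3})$, and then Lemma~\ref{lem:nice}(b). The values for $q=2$ follow from Lemmas~\ref{lem:lower} and~\ref{lem:n3} and the lower bound in \eqref{eq:old}.
\end{proof}

\section{Dense digraphs}\label{sec:dense}

The bound $\lfloor n^2/4\rfloor$ of \cite{BPPR23} comes from a network that forces $k$ vertices of strict in-degree at least $n-k$, for one value of $k$. Observations (i) and (ii) in the proof of Lemma~\ref{lem:lower} are two different obstructions to divisibility. Placing them at different scales lets us use two values of $k$ at once.

\begin{lemma}\label{lem:scales}
Let $1\leq a\leq b<n$. There is $f\in F(n,q)$ such that each member of $\G(f)$ has at least $a$ vertices of strict in-degree at least $n-a$, and at least $b$ vertices of strict in-degree at least $n-b$.
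\end{lemma}

\begin{proof}
Take any set $T\subseteq\Q{q}^n$ of size $q^b$ and any $z\in T$. Arrange $T\setminus\{z\}$ into $q^a-1$ disjoint non-empty directed paths. Let $f$ follow these paths, send the last vertex of each path to $z$, and fix everything else. Let $L$ consist of $z$ and the first vertices of the paths, so that $|L|=q^a$. As before, every network isomorphic to $f$ is of this form, so we only have to consider $G(f)$. Given $i\in[n]$, write $A_p=\{x\mid x_i=p\}$.

Since $|T|=q^b$, there are at least $b$ components $i$ such that $x_i$ is not constant on $T$. Consider one of them. As $\Gamma[T]$ is connected, $m(A_p,A_{p'})>0$ for some $p\neq p'$. This number is less than $q^b$, because only $q^b-1$ arcs of $\Gamma$ are not loops. So the partition is not $q^b$-divisible, and by Lemma~\ref{lem:nice}(a) the strict in-degree of $i$ is at least $n-b$.

Similarly, there are at least $a$ components $i$ such that $x_i$ is not constant on $L$. For such an $i$, some $A_p$ meets $L$ and avoids $z$. The vertices of $L\setminus\{z\}$ have no pre-image, and those outside $L$ have exactly one. Hence $|A_p|-|f^{-1}(A_p)|=|A_p\cap L|$, which lies strictly between $0$ and $q^a$. So the partition is not $q^a$-divisible, and the strict in-degree of $i$ is at least $n-a$.
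\end{proof}

To obtain Theorem~\ref{thm:dense}, choose $1\leq a\leq b<n$ so that $a$, $b-a$ and $n-b$ differ pairwise by at most one. For the network of Lemma~\ref{lem:scales}, the number of non-loop arcs in any member of $\G(f)$ is at least
\[
a(n-a)+(b-a)(n-b)=a(b-a)+a(n-b)+(b-a)(n-b)=\lfloor n^2/3\rfloor.
\]

\section{Concluding remarks}\label{sec:concluding}

\begin{itemize}
\item We conjecture that $\delta^-(n,q)=2$ for all $n\geq2$ and $q\geq3$, so that the Boolean alphabet would be the only one requiring three inputs. We could not prove this for $q\in\{3,4,5,6,10,12,14,15\}$. The proof of Lemma~\ref{lem:primepower} stops at $q=7$ because a single part of size $qu$ has to absorb the separator and about $3u$ vertices from each half.

\item For which $s$ does Theorem~\ref{thm:partition} hold for all $f$ and $u$? It fails for $s=2$, by Lemmas~\ref{lem:nice}(b) and~\ref{lem:lower}. If it holds for all $s\geq3$, then by \eqref{eq:param} the above conjecture follows.

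\item Lemma~\ref{lem:scales} uses two scales and gives density $1/3$. We do not know whether some network can force a third scale, or whether the constant $1/3$ in Theorem~\ref{thm:dense} is optimal.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFK84}
N.~Alon, S.~Friedland and G.~Kalai.
Regular subgraphs of almost regular graphs.
\emph{J. Combin. Theory Ser. B} 37 (1984), 79--91.

\bibitem{BPPR23}
F.~Bridoux, K.~Perrot, A.~Picard Marchetto and A.~Richard.
Interaction graphs of isomorphic automata networks I: complete digraph and minimum in-degree.
arXiv:2301.01958, 2023.

\bibitem{BPR24}
F.~Bridoux, A.~Picard Marchetto and A.~Richard.
Interaction graphs of isomorphic automata networks II: universal dynamics.
arXiv:2409.08041, 2024.

\bibitem{B11}
D.~Brink.
Chevalley's theorem with restricted variables.
\emph{Combinatorica} 31 (2011), 127--130.

\bibitem{CFS17}
P.~L. Clark, A.~Forrow and J.~R. Schmitt.
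Warning's second theorem with restricted variables.
\emph{Combinatorica} 37 (2017), 397--417.

\bibitem{EGZ61}
P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv.
Theorem in the additive number theory.
\emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{GGWZ26}
W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng.
A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant.
arXiv:2611.24775, 2026.

\bibitem{PR21}
A.~Picard Marchetto and A.~Richard.
Isomorphic Boolean networks and dense interaction graphs.
arXiv:2105.01914, 2021.

\bibitem{R07}
C.~Reiher.
On Kemnitz' conjecture concerning lattice-points in the plane.
\emph{Ramanujan J.} 13 (2007), 333--337.

\bibitem{S74}
S.~H. Schanuel.
An extension of Chevalley's theorem to congruences modulo prime powers.
\emph{J. Number Theory} 6 (1974), 284--290.

\bibitem{W06}
R.~M. Wilson.
A lemma on polynomials modulo $p^m$ and applications to coding theory.
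\emph{Discrete Math.} 306 (2006), 3154--3165.

\end{thebibliography}

\end{document}
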